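# Horseshoes, strange attractors and the standard map at the Hopf-zero singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldomá, Ibáñez and Seara proved that analytic unfoldings of certain Hopf-zero singularities contain Shilnikov homoclinic orbits, assuming nonzero Stokes constants and an eigenvalue inequality. We prove that horseshoes occur for *every* small value of the main parameter, unless both heteroclinic connections of the normal form survive exactly. This needs no analyticity, no Stokes constants and no eigenvalue inequality. For generic analytic unfoldings we obtain Hénon-like strange attractors, and we show that the rescaled return map converges to the conservative or dissipative standard map. We also prove that the Shilnikov bifurcation curves are unique and analytic.

## 1. Results

### Setting

We study the class $HZ^*$ of [BIS]. After changes of coordinates, parameters and time [BIS, Lemma 2.1], a generic unfolding $X_{\mu,\nu}$ has the form

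$$
\dot\zeta=(i+\nu-az)\zeta+O_3,\qquad \dot z=-\mu+z^2+b|\zeta|^2+O_3,\qquad a,b>0. \tag{1}
$$

Here $\zeta=re^{i\theta}\in\mathbb C$, $z\in\mathbb R$, and $O_3$ denotes terms of order at least three in $(\zeta,z,\mu,\nu)$. Throughout, $\mu>0$ is small and $|\nu|\le L\mu$, where $L$ is a large constant. A *conservative unfolding* is a smooth subfamily $X_\mu=X_{\mu,\nu(\mu)}$, $\nu(0)=0$, preserving a positive density that is smooth in $(\zeta,z,\mu)$. In that case $a=1$.

There are two saddle-foci $p_\pm\approx(0,\pm\sqrt\mu)$. In the quadratic truncation with $\nu=0$, their one-dimensional manifolds form an *axis* and their two-dimensional manifolds form a *sphere*. We say that the axis, or the sphere, *survives* if the corresponding manifolds of (1) coincide at their first crossing of the equatorial plane.

A *primary loop* is a homoclinic orbit of $p_+$ or $p_-$ that runs once along the axis and once along the sphere. For $a<2$ it satisfies Shilnikov's condition (at $p_-$, in reversed time). A *horseshoe* is a nontrivial hyperbolic basic set without equilibria.

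### Previous results

Broer and Vegter [BV] created Shilnikov orbits by flat perturbations of smooth unfoldings. Dumortier, Ibáñez, Kokubu and Simó [DIKS] obtained them under hypotheses on the splittings.

For analytic unfoldings, Baldomá, Castejón and Seara [BCS1, BCS2] computed the splittings of the axis and the sphere. Their leading coefficients are Stokes constants $\mathcal C_1$ and $\mathcal C_2$, written $\mathcal C^*$ and $\mathcal C_1^*+i\mathcal C_2^*$ in [BIS]. The first was rigorously computed in examples in [BCGS]. If $\mathcal C_2\ne0$, the two-dimensional manifolds intersect in an exponentially thin wedge of parameters. We use the parameter $t$ given by

$$
\nu=\nu_0(\mu)-t\,\mathcal A(\mu),\qquad \mathcal A(\mu)\asymp\mu^{-1/2-1/a}e^{-\pi/(2a\sqrt\mu)},
$$

normalized in §4 so that the wedge is asymptotically $|t|<1$.

To my knowledge, the best previous result on chaos in a given generic unfolding is the main theorem of [BIS]. It assumes analyticity, $a<2$ and $\mathcal C_1\neq0$, and gives Shilnikov loops on an immersed curve, possibly with several components. If also $\mathcal C_2\ne0$, it gives loops at a sequence $\mu_n\to0$ in conservative unfoldings and along certain curves in the wedge. Chaos follows only near these loops.

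Rodrigues [R] obtained strange attractors by torus breakdown in special unfoldings of Gaspard type. He conjectured that generic analytic unfoldings contain such attractors too.

### New results

**Theorem 1.** *Let (1) be of class $C^\infty$, with any $a,b>0$. For every sufficiently small $\mu>0$:*

*(a) There is a $\nu$ such that either $X_{\mu,\nu}$ has a horseshoe, or both the axis and the sphere survive.*

*(b) In a conservative unfolding, either $X_\mu$ has a horseshoe, or both the axis and the sphere survive.*

*In particular, an analytic unfolding has horseshoes for every small $\mu$ as soon as one of $\mathcal C_1,\mathcal C_2$ is nonzero.*

The exception cannot be removed, since rotationally symmetric unfoldings have no horseshoes.

In the remaining theorems (1) is analytic, and $a<2$ is not assumed.

**Theorem 2.** *Assume $\mathcal C_1\mathcal C_2\ne0$ and $a\ne1$. Fix a nonempty open interval $\mathcal T\subset(-1,1)$. For every small $\mu$, the family $X_{\mu,\nu}$, $t\in\mathcal T$, generically unfolds a quadratic homoclinic tangency of an area-contracting periodic saddle. It has Hénon-like strange attractors for a set of $t$ of positive measure, and infinitely many periodic sinks for a residual subset of some interval of $t$. The same holds with repellers and sources.*

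Averaged over rotations, the cubic terms of $X_{0,0}$ contribute $r(c_1r^2+c_2z^2)$ to $\dot r$ and $c_3r^2z+c_4z^3$ to $\dot z$. Put

$$
B=\exp\Big(-\frac{\pi(a+1)}{a^2b(3a+2)}\big[2(a+1)c_1-2bc_2+ac_3-3abc_4\big]\Big). \tag{2}
$$

**Theorem 3.** *Assume $\mathcal C_2\neq0$ and fix $K>0$. There are annular cross-sections with coordinates $(\theta,y)$, and affine changes of parameter $\nu\mapsto\tau$, in which the return map converges as $\mu\to0$ to*

$$
F_{K,B,\tau}(\theta,y)=\big(\theta-Ky,\ By+\tau+\cos(\theta-Ky)\big).
$$

*The convergence is in $C^\infty$ on compact sets of $(\theta,y,\tau)$. Moreover:*

*(a) If $B<1$, then for every small $\mu$ the attractors and sinks of Theorem 2 occur at parameters $t\asymp\mu^{-1/2}$, far outside the wedge.*

*(b) For a conservative unfolding the limit is Chirikov's standard map $F_{K,1,0}$. For every $\delta>0$ and all small $\mu$, $X_\mu$ has a horseshoe of Hausdorff dimension greater than $3-\delta$.*

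For $B<1$ and small $K$, the map $F_{K,B,0}$ has a normally attracting invariant circle, as one sees in the variable $Ky$. The attractors in (a) arise for large $K$. Thus, when $B<1$, we obtain the torus-breakdown scenario conjectured in [R].

**Theorem 4.** *Fix $0<t_0<1$.*

*(a) If $\mathcal C_1\ne0$, then for each small $\mu$ there is exactly one value $\nu_\pm(\mu)$ with a primary loop at $p_\pm$. The functions $\nu_\pm$ are analytic for $\mu>0$, and the loops split with nonzero speed in $\nu$.*

*(b) If $\mathcal C_2\ne0$, then for small $\mu$ every $X_{\mu,\nu}$ with $|t|\le t_0$ has a horseshoe, and has a compact invariant set with*

$$
h_{\rm top}\ge\Big(\frac{2a}{\pi}-o(1)\Big)\mu\log\frac1\mu .
$$

*(c) Let $\mathcal C_2\ne0$, and let $\nu(\mu)$ be a continuous path in $|t|\le t_0$, for example a conservative unfolding. Primary loops occur on the path at arbitrarily small $\mu$ if and only if the axis is broken at arbitrarily small $\mu$. In that case, for fixed small $\mu_0$, there are at least $(1-o(1))/(a\mu)$ primary loops with parameter in $(\mu,\mu_0)$.*

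The main tool is a formula for the return map whose errors are uniform arbitrarily close to the invariant manifolds (Lemma 2). Model return maps for this problem appear in [Ga, CK, DIKS]. We also use the path-stretching method [KY, PZ], Bykov's picture of two spirals [By], Chirikov's reduction of separatrix maps to the standard map [Ch], and the anti-integrable limit [AA].

## 2. The return map

In §§2–3 the unfolding is only $C^\infty$. Put $\mu=\varepsilon^2$ and $\nu=\varepsilon\sigma$, so that $|\sigma|\le L\varepsilon$. All estimates are as $\varepsilon\to0$, uniformly in $\sigma$. A function is *flat* if it and all its derivatives in the phase variables and $\sigma$ are $O(\varepsilon^N)$ for every $N$. The letters $c,C$ denote positive constants.

### Normal form and splittings

By the formal normal form theorem and Borel's lemma, as in [BV], a smooth change $\mathrm{id}+O_3$ makes (1) rotationally symmetric up to a remainder with zero Taylor series. Divide by the angular velocity $1+O_2$ of the symmetric part. Then scale space by $\varepsilon$ and time by $1/\varepsilon$. On a fixed large ball we obtain

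$$
X=X^0+\text{flat},\qquad X^0=\varepsilon^{-1}\partial_\theta+Y.
$$

The field $Y$ is smooth in $(\varepsilon,\sigma)$ up to $\varepsilon=0$, has $\dot\theta=0$, and reads

$$
\dot r=r\big(\sigma-az+\varepsilon(c_1r^2+c_2z^2)+\cdots\big),\qquad
\dot z=-1+z^2+br^2+\varepsilon(c_3r^2z+c_4z^3)+\cdots. \tag{3}
$$

The dots are $O(\varepsilon^2+\varepsilon|\sigma|)$. The *reversal*, which changes the signs of time, $\theta$ and $z$, preserves this class of fields and exchanges $p_+$ and $p_-$.

**Lemma 1.** *The equilibria of $X$ and $X^0$, compact pieces of their invariant manifolds, and their flows over bounded times differ by flat terms.*

*Proof.* In the frame rotating with speed $1/\varepsilon$, the field $X$ is $Y$ plus a time-dependent flat term. Gronwall's inequality gives the claim about flows.

Choose $T\in[1,2]\cap2\pi\varepsilon\mathbb Z$. The time-$T$ map of $X^0$ equals that of $Y$. It therefore belongs to a compact smooth family of maps with hyperbolic fixed points near $(0,\pm1)$. The time-$T$ map of $X$ is a flat perturbation of it. The remaining claims follow from the smooth dependence of hyperbolic fixed points and their invariant manifolds on the map and on parameters. ∎

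Let $\Sigma=\{z=0\}$ and $R^2=(a+1)/b$. The inner branch of the one-dimensional manifold of $p_\pm$ first meets $\Sigma$ at a point $q_\pm$. The two-dimensional manifold first meets $\Sigma$ in a curve $|\zeta|=R_\pm(\theta)=R+O(\varepsilon)$. Define

$$
d=q_+-q_-\in\mathbb C,\qquad S(\theta)=R_+(\theta)-R_-(\theta).
$$

The axis survives when $d=0$, and the sphere survives when $S\equiv0$. By Lemma 1, $d$ is flat and $S=S^0(\varepsilon,\sigma)+\text{flat}$, where $S^0$ is the splitting for the planar field $Y$.

At $\varepsilon=\sigma=0$, $Y$ has the first integral $r^{2/a}(1-z^2-r^2/R^2)$, and $\dot z=a(1-z^2)$ on the sphere. By Melnikov's formula, the linear part of $S^0$ is a negative multiple of

$$
\int_{-1}^1(1-z^2)^{1/a}\Big[\sigma+\varepsilon\Big(c_1R^2(1-z^2)+c_2z^2+c_3R^2z^2+\frac{c_4z^4}{1-z^2}\Big)\Big]dz .
$$

Hence, for some $I_0>0$,

$$
S^0=-I_0(\sigma+\varepsilon\sigma_1)+O(\varepsilon^2),\qquad \partial_\sigma S^0=-I_0+O(\varepsilon), \tag{4}
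$$

where

$$
\sigma_1=\frac{2(a+1)R^2c_1+ac_2+aR^2c_3+\frac32a^2c_4}{3a+2}.
$$

For large $L$, $S$ thus has opposite signs at $\sigma=\pm L\varepsilon$.

In the conservative case, the flux through each disc $|\zeta|\le R_\pm(\theta)$ vanishes, because the disc and an invariant cap together bound a region. The flux density between the two curves is constant up to a factor $1+O(\varepsilon)$. Therefore

$$
\int_0^{2\pi}S(\theta)\,(1+O(\varepsilon))\,d\theta=0. \tag{5}
$$

### Passing the saddle-foci

We write *inner points* of $\Sigma$, near the axis, as $q_\pm+r_\pm e^{i\psi_\pm}$. We describe *outer points*, near the sphere, by $\theta$ and $w_\pm=R_\pm(\theta)-|\zeta|$. Thus

$$
r_-e^{i\psi_-}=r_+e^{i\psi_+}+d,\qquad w_+=w_-+S(\theta). \tag{6}
$$

Put $r_*=e^{-1/\sqrt\varepsilon}+\varepsilon^{-1}\max_\sigma|d|$. Then $r_*=O(\varepsilon^N)$ for every $N$.

**Lemma 2.** *Let $0<r\le r_*$. Follow the orbit of $q_\pm+re^{i\psi}$, backward for the sign $+$ and forward for the sign $-$. After time $(1/a+o(1))\log(1/r)$ it next meets $\Sigma$, at an outer point with*

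$$
w_\pm=W_\pm(r)e^{E},\qquad \theta=\psi\pm\Omega_\pm\log r+\beta_\pm+E',\qquad W_\pm(r):=e^{k_\pm}r^{\kappa_\pm}. \tag{7}
$$

*The coefficients are continuous in $(\varepsilon,\sigma)$, their $\sigma$-derivatives are $O(1/\varepsilon)$, and*

$$
\kappa_\pm=\frac2a+O(\varepsilon),\quad \Omega_\pm=\frac{1+O(\varepsilon)}{a\varepsilon},\quad k_\pm=k_0+O(\varepsilon),\quad\beta_\pm=O(1/\varepsilon).
$$

*The number $\kappa_\pm$ is the absolute ratio of the real eigenvalue at $p_\pm$ to the real part of the complex ones.*

*The errors $E,E'$ and all their derivatives in $(\log r,\psi,\sigma)$ are $O(\varepsilon^N|\log r|^j)$ for every $N$, uniformly in $r$. Here $j$ is the number of $\sigma$-derivatives. The same bounds hold with $(\log w_\pm,\theta)$ as independent variables.*

*Proof.* By reversal it suffices to treat $p_-$.

*Coordinates.* Near $p_-$, let $v$ be $z$ minus the graph of the unstable manifold of $Y$. By Lemma 1, a further change $\mathrm{id}+\text{flat}$ makes the local invariant manifolds of $X$ equal to $\{\zeta=0\}$ and $\{v=0\}$. It also makes the linear part exactly $\mathrm{diag}(\alpha+i\omega,-\lambda)$, since the eigenvalues are simple and well separated.

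In a small fixed box $0<r,v\le r_0$, the variable $u=(\log r,\log v,\theta)$ then satisfies

$$
\dot u=\mathbf c+f(r,v)+e(r,v,\theta),\qquad \mathbf c=(\alpha,-\lambda,\omega).
$$

Here $f=(f_1,f_2,0)$ comes from $Y$, and $e$ is flat. Both are smooth up to $r=0$ and $v=0$, and both vanish at $r=v=0$. So $f$ and its $(u,\sigma)$-derivatives are $O(r+v)$, while $e$ and its derivatives are $O(\varepsilon^N(r+v))$.

*Removing $e$.* Consider $\dot u=\mathbf c+f+se$ for $0\le s\le1$. In the box, $\log r$ increases at rate at least $a/2$ and $\log v$ decreases at rate at least $1$. Hence the time integral of $r+v$ along an orbit segment is bounded independently of its duration $T$. The variational equations therefore have uniformly integrable coefficients.

Gronwall's inequality and induction on the order now show that all derivatives of the flow with respect to the initial value of $u$ are bounded. Each $\sigma$-derivative costs at most a factor $1+T$, because $\mathbf c$ depends on $\sigma$. A derivative involving $\partial_s$ gains a factor $O(\varepsilon^N)$.

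The exit time is defined by $\log r=\log r_0$, an equation whose time derivative is at least $a/2$. Time derivatives of $u$ cost only powers of $1/\varepsilon$. Also $T\asymp|\log r|$, where $r$ is the entry radius. Integrating in $s$, we find that the maps from $\{v=r_0\}$ to $\{r=r_0\}$ for $s=0$ and $s=1$ differ by errors of the stated size.

*The case $s=0$.* Choose smooth vector functions $g_1(r)$, $g_2(v)$, vanishing at $0$, with

$$
r(\alpha+f_1(r,0))g_1'=f(r,0),\qquad v(-\lambda+f_2(0,v))g_2'=f(0,v).
$$

The time derivative of $u-g_1-g_2$ is then $\mathbf c+rv\,\tilde f(r,v)$, with $\tilde f$ smooth. Along a crossing of the box, $rv\le Ce^{-cT}$. Integration gives

$$
T=-\frac1\alpha\log r+\text{const}+O(r^c),\qquad \log v_{\rm exit}=\frac\lambda\alpha\log r+\text{const}+O(r^c),
$$

and the angle advances by $\omega T$. By the preceding derivative bounds, the remainders can be differentiated after decreasing $c$. Since $r\le Cr_*$, they are of the stated size even after multiplication by powers of $1/\varepsilon$.

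*The regular transitions.* The transition from $\Sigma$ to $\{v=r_0\}$ preserves $r=0$. The transition from $\{r=r_0\}$ to $\Sigma$ sends $v=0$ to $w_-=0$. By Lemma 1 they differ from the transitions of $X^0$ by flat terms. Dividing by $r$ or $v$ shows that this remains true in logarithmic coordinates. For $X^0$, in these coordinates, they are translations up to $O(r/\varepsilon)$ and $O(v/\varepsilon)$.

Composing the three maps gives (7), with $\kappa_-=\lambda/\alpha$ and $\Omega_-=\omega/\alpha$. Up to flat terms, $\kappa_\pm,k_\pm,\varepsilon\Omega_\pm,\varepsilon\beta_\pm$ are smooth in $(\varepsilon,\sigma)$. At $\varepsilon=\sigma=0$ the field $Y$ is invariant under reversal, so $k_+=k_-$ there. Finally, in logarithmic coordinates (7) is an affine map plus these errors, and its linear part and the inverse of that part are $O(1/\varepsilon)$. Inversion gives the last assertion. ∎

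We will use the abbreviation $\Lambda=(\Omega_++\Omega_-)/\kappa_+=(1+O(\varepsilon))/\varepsilon$.

## 3. Horseshoes

**Lemma 3.** *Let $F$ be continuous on disjoint compact sets $K_1,\dots,K_m$, and let $\mathcal P$ be a nonempty family of paths. Suppose that, for each $i$, every path in $\mathcal P$ has a subpath in $K_i$ whose image is in $\mathcal P$. Then $F$ has entropy at least $\log m$ on the set of points whose forward orbits stay in $\bigcup K_i$.*

*Proof.* Any sequence of symbols gives nested subpaths, and a common point of these has that itinerary. So the itinerary map is a factor map onto the full shift. ∎

When $m\ge2$, the variational principle gives an ergodic measure of positive entropy. In our applications, its orbits cross the interior of a closed outer annulus on which $r_+>|d|$. On this annulus the return map is a smooth embedding, so it extends to a diffeomorphism of the 2-sphere. Katok's theorem [KH, Theorem S.5.9] gives a horseshoe in every neighbourhood of the support of such a measure. It therefore suffices to verify the hypothesis of Lemma 3.

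**Proposition 4.** *There is $\delta>0$, depending only on $a$, such that for small $\varepsilon$ each of the following conditions implies that $X$ has a horseshoe.*

*(i) There are $0<2\rho_1\le\rho_2\le r_*/2$ with*

$$
|d|\le\varepsilon\rho_1,\qquad \min S\le-2W_-(\rho_2),\qquad\max S\ge W_+(\rho_2).
$$

*(ii) We have $d\ne0$ and, with $\rho=|d|/\delta$, there is $\theta_1$ such that*

$$
|S(\theta_1)-W_+(\rho)+W_-(\rho)|\le\delta^3\max_\pm W_\pm(\rho).
$$

*In case (i), Lemma 3 applies with $m\ge c\,\varepsilon^{-1}\log(\rho_2/\rho_1)$ and with return times at most $(2/a+o(1))\log(1/\rho_1)$.*

*Proof.* For a given annulus, let $\mathcal P$ consist of the paths in it that join its two boundary circles and along which the lifted angle has oscillation at most $2\pi$. Primes denote coordinates at the following crossings of $\Sigma$.

**(i)** Use the outer annulus $W_+(\rho_1)\le w_+\le W_+(\rho_2)$. There $d/r_+=O(\varepsilon)$, so (6) and (7) give

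$$
\theta'=\theta-\Lambda\log w_++\text{const}+O(1).
$$

Let the $K_i$ be disjoint subannuli of width $C\varepsilon$ in $\log w_+$, with $C$ large. There is room for the stated number of them.

A path in $\mathcal P$ has a subpath crossing $K_i$, and along it $\theta'$ changes by more than $4\pi$. On a further subpath, $\theta'$ goes from a minimum point of $S$ to a maximum point, with oscillation less than $2\pi$. At the first end, $w_+'=w_-'+S(\theta')$ is negative. At the second end it exceeds $W_+(\rho_2)$. So a subpath has its image in $\mathcal P$. The bound on return times comes from Lemma 2.

**(ii)** The hypothesis is invariant under reversal, so we may assume $\chi:=W_-(\rho)/W_+(\rho)\le1$. Put

$$
s(\theta)=\frac{S(\theta)}{W_+(\rho)}-1+\chi,\qquad\text{so that } |s(\theta_1)|\le\delta^3.
$$

Use the inner annulus $r_-=\rho(1+x)$, $|x|\le\delta/4$, with angle $\psi_-$. Let $J_1=[-\delta/4,-\delta/8]$, $J_2=[\delta/8,\delta/4]$, and

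$$
K_i=\{x\in J_i,\ |s(\theta')|\le\delta^2\}.
$$

On $K_i$, formulas (6) and (7) give, uniformly in $\chi\in(0,1]$,

$$
\begin{aligned}
\theta'&=\psi_--\Omega_-\log(1+x)+\text{const}+o(1),\\
r_+'/\rho&=\Phi(x,s(\theta'))+o(1),\\
\psi_+'&=\theta'-\Omega_+\log r_+'+\text{const}+o(1),
\end{aligned}
$$

where $\Phi(x,s)=\big(\chi(1+x)^{2/a}+1-\chi+s\big)^{a/2}$. The first line holds on the whole annulus. The function $\Phi$ increases with $x$, and $\Phi(x,0)$ lies between $1$ and $1+x$. For small $\delta$ we thus have

$$
a/4\le\partial_s\log\Phi\le a,\qquad |r_+'/\rho-1|\le\delta/2.
$$

We claim that each path in $\mathcal P$ has a subpath in $K_i$ along which $\psi_+'$ changes by at least $c/\varepsilon$. Start with a subpath crossing $\{x\in J_i\}$ from the smaller value of $x$ to the larger. Between its ends, $\theta'$ decreases by at least $\Omega_-\delta/10-O(1)$.

- Suppose $|s|\le\delta^2$ on the whole circle. Then the subpath lies in $K_i$, and $\log r_+'$ decreases by at most $2a\delta^2+o(1)$. So $\psi_+'$ decreases by at least $(\delta/10-2a\delta^2-o(1))/(a\varepsilon)$.

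- Otherwise, there is an arc on which $|s|\le\delta^2$, joining $\theta_1$ to a point where $|s|=\delta^2$. Take a further subpath on which $\theta'$ stays in a lift of this arc and joins its ends. It lies in $K_i$. On it $\theta'$ and $\psi_-$ have bounded oscillation, so $x$ has oscillation $O(\varepsilon)$. Hence $\log r_+'$ changes by at least $a(\delta^2-\delta^3)/4-o(1)$, and $\psi_+'$ changes by at least $c/\varepsilon$.

This proves the claim. Now take a subpath on which $\psi_+'-\arg d$ stays in some interval $[j\pi,(j+1)\pi]$ and joins its ends. At these ends $r_-'=r_+'\pm|d|$. Hence $x'\ge\delta/2$ at one end and $x'\le-\delta/2$ at the other. Also $|\psi_-'-\psi_+'|\le2\delta$, so $\psi_-'$ has oscillation less than $2\pi$. A subpath therefore has its image in $\mathcal P$. ∎

**Proof of Theorem 1.** If $d=0$ and $S$ takes both signs, then (i) holds with $\rho_2=2\rho_1$ sufficiently small.

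(a) Let $\bar S$ be the mean of $S$, and set $W_\pm(0)=0$. The function

$$
\sigma\mapsto\bar S-W_+(|d|/\delta)+W_-(|d|/\delta)
$$

is continuous and equals $S^0+O(\varepsilon^2)$. By (4) it has a zero. If $d\ne0$ at this zero, then (ii) holds. If $d=0$ there, then $\bar S=0$, so either $S\equiv0$ or $S$ takes both signs.

(b) If $d=0$, then by (5) either $S\equiv0$ or $S$ takes both signs. Suppose $d\neq0$. The linearizations at $p_\pm$ have trace zero, so $\kappa_\pm=2$ exactly and $W_-/W_+=1+O(\varepsilon)$. By (5), $S$ has a zero $\theta_1$. Thus (ii) holds.

The last assertion follows from §4: $\mathcal C_1\ne0$ implies $d\ne0$, and $\mathcal C_2\ne0$ implies $S\not\equiv0$. ∎

## 4. The analytic input

From now on (1) is analytic. We use two published results.

**(S1)** [BCS1, Theorem 1], restated in [BIS, §2.2]. There are $n_1\in\mathbb R$ and $c>0$ such that, for $|\sigma|\le L\varepsilon$,

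$$
|d|=\varepsilon^{n_1}e^{-\pi/(2\varepsilon)}\big(c|\mathcal C_1|+o(1)\big).
$$

**(S2)** [BCS2, Part II, Theorems 1.1, 2.2, 2.4 and Lemma 2.3, in the arXiv numbering]. Let $\mathcal C_2\ne0$. There are $\sigma_0(\varepsilon)=O(\varepsilon)$ and a continuous phase $\theta_*(\varepsilon)$ such that, at $\sigma=\sigma_0$,

$$
S(\theta)=A\big(\cos(\theta-\theta_*)+o(1)\big),\qquad A=c|\mathcal C_2|\,\varepsilon^{-2-2/a}e^{-\pi/(2a\varepsilon)}.
$$

Moreover, the difference of the squared radii has the form

$$
(1+P_1(\theta))\sum_{l\ne0}\Upsilon_le^{il(\theta+P_2(\theta))}.
$$

Here $P_1,P_2$ are holomorphic and $O(\varepsilon)$ on a fixed complex strip, $\Upsilon_{\pm1}=O(A)$, and $|\Upsilon_l|\le C\varepsilon^{-2-2/a}e^{-3\pi|l|/(8a\varepsilon)}$ for $|l|\ge2$.

This series is $O(A)$ on the strip. By Cauchy's estimates and interpolation, the $o(1)$ in (S2) holds in every $C^k$ norm.

These results are proved in analytic coordinates. After scaling, those differ from ours by $O(\varepsilon^2)$ and by a translation of $z$ by a constant multiple of $\varepsilon$. The transition between the two sections takes time $O(\varepsilon)$. It is therefore $O(\varepsilon)$-close in $C^\infty$ to a fixed map $(r,\theta)\mapsto(r,\theta+g(r^2))$.

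By the mean value theorem, this transition multiplies $d$ by a matrix $O(\varepsilon)$-close to a rotation. It changes $S$ by a factor $1+O(\varepsilon)$ and a reparametrization $O(\varepsilon)$-close to a fixed rotation. So both asymptotic formulas hold in our coordinates, the second in $C^\infty$.

Put $I=-\partial_\sigma S^0(\varepsilon,\sigma_0)$ and define $t=I(\sigma_0-\sigma)/A$. Thus $\nu_0=\varepsilon\sigma_0$ and $\mathcal A=\varepsilon A/I$. Since $S-S^0$ is flat and $A$ is exponentially small, Taylor's formula in $\sigma$ gives

$$
S=A\big(t+\cos(\theta-\theta_*)+o(1)\big)\qquad\text{for }|t|\le\varepsilon^{-2}, \tag{8}
$$

with all derivatives in $(\theta,t)$.

By (4), $S$ is monotone in $\sigma$. Hence $S$ can have a zero only if $|t|\le1+o(1)$, and it never vanishes identically. In a conservative unfolding, (5) and (8) give $t\to0$.

**Lemma 5.** *For each $j$, $|\partial_\sigma^jd|\le C_j\varepsilon^{n_1-3j}e^{-\pi/(2\varepsilon)}$. In particular, if $\mathcal C_1\neq0$, every $\sigma$-derivative of $\log d$ is bounded by a power of $1/\varepsilon$.*

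*Proof.* We may work in the analytic coordinates. Real rotations preserve complex balls. So the time-$T$ map used in Lemma 1 is a holomorphic $O(\varepsilon+|\sigma|)$ perturbation of that of $Y|_{\varepsilon=\sigma=0}$. Hence both real components of $d$ extend holomorphically and boundedly to a fixed disc $|\sigma|\le c$.

On $[-L\varepsilon,L\varepsilon]$, their Taylor polynomials of degree $n=\lceil1/\varepsilon\rceil$ approximate them in $C^j$ with error at most $C^n\varepsilon^{n-j}=o(e^{-\pi/\varepsilon})$. By Markov's inequality, each differentiation of these polynomials costs at most a factor $n^2/(L\varepsilon)$. Now apply (S1). ∎

We also use two results on smooth families of surface diffeomorphisms that unfold a quadratic homoclinic tangency with nonzero speed. Both are local near the saddle and the orbit of tangency.

**(T1)** Suppose the saddle is area-contracting and its multipliers have no low-order resonances. Then near the tangency parameter there is a positive-measure set of parameters with Hénon-like strange attractors [MV]. There are also intervals in which a residual set of parameters has infinitely many sinks [N, Ro].

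**(T2)** If the family preserves area, then for every $\delta>0$ some nearby member has a hyperbolic basic set of Hausdorff dimension greater than $2-\delta$ [Go].

Whenever we use (T1), the product of the multipliers lies in a compact subset of $(0,1)$ and the unstable multiplier is as large as we wish. This excludes resonances up to any prescribed order.

## 5. Proof of Theorem 2

Shrink $\mathcal T$ so that its closure lies in $(-1,1)$. By (8), $S$ has a simple zero $\vartheta=\theta_*+\arccos(-t)+o(1)$. We use $\vartheta$ as the parameter. It ranges over an interval of length at least some constant $l>0$.

In this section flatness includes derivatives in $\vartheta$. The function $\sigma-\sigma_0$ and its $\vartheta$-derivatives are $O(A)$. By Lemmas 2 and 5, we may therefore freeze $\log d$ and the coefficients in (7) at $\sigma_0$, at the cost of flat errors.

**Step 1: the orbit equations.** Write inner points as $q_++d\,\xi$, with $\xi$ in a fixed compact region of $\mathbb C\setminus\{0,-1\}$. Then $r_+e^{i\psi_+}=d\,\xi$ and $r_-e^{i\psi_-}=d\,(1+\xi)$.

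Let the previous outer crossing have coordinates $(\vartheta+U(\xi),w_+(\xi))$, and the next one $(\vartheta+V(\xi),w_-(\xi))$. By (7), for constants $u_0,v_0$,

$$
\begin{aligned}
U&=\arg\xi+\Omega_+\log|\xi|+u_0-\vartheta+\text{flat},\\
V&=\arg(1+\xi)-\Omega_-\log|1+\xi|+v_0-\vartheta+\text{flat}.
\end{aligned} \tag{9}
$$

We have $w_\pm=|d|^{2/a+o(1)}=A^{2+o(1)}$, so $w_\pm/A$ is flat. By (8), the equation

$$
S(\vartheta+e)=w_+(\xi')-w_-(\xi)
$$

defines a flat function $e(\xi,\xi')$. By (6), the return map sends $\xi$ to $\xi'$, through an outer point with angle near $\vartheta$, exactly when

$$
V(\xi)\equiv U(\xi')\equiv e(\xi,\xi')\pmod{2\pi}. \tag{10}
$$

**Step 2: a saddle.** Fix a nonreal $\xi_*$. The map $\xi\mapsto(\log|\xi|,\log|1+\xi|)$ is a local diffeomorphism at $\xi_*$. So within $O(\varepsilon)$ of $\xi_*$ there is a box $Q$ on which suitable lifts of $(U,V)$ are coordinates ranging over $[-1,1]^2$. By contraction, $U=V=e(\xi,\xi)$ has a solution $P\in Q$. This is a fixed point of the return map.

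By (7), the two passages pull back $|d\theta\wedge dw_\pm|$ to $(1+o(1))\kappa_\pm w_\pm r_\pm^{-2}$ times Euclidean area. Also $d\theta\wedge dw_+=d\theta\wedge dw_-$. The Jacobian at $P$ is therefore

$$
\mathcal J=(1+o(1))\,\frac{W_-(|d|)}{W_+(|d|)}\,\Big|1+\frac1{\xi_*}\Big|^{2/a-2}.
$$

The quotient $W_-(|d|)/W_+(|d|)$ lies between two positive constants, because $\kappa_+-\kappa_-=O(\varepsilon)$ and $\log|d|=O(1/\varepsilon)$. Since $a\ne1$, we can fix $\xi_*$ so that $c\le\mathcal J\le1/2$. Alternatively, we can fix it so that $2\le\mathcal J\le C$.

Let $(u,v)$ be an eigenvector at $P$ in the coordinates $(U,V)$, with multiplier $\lambda$. Differentiating (10) gives

$$
v=\lambda u,\qquad |v|\le C\varepsilon^N(1+|\lambda|)(|u|+|v|).
$$

Thus $|\lambda|\le C\varepsilon^N(1+|\lambda|)^2$, so each multiplier is either very small or very large. Their product is $\mathcal J$. Hence $P$ is a saddle whose unstable multiplier tends to infinity.

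**Step 3: its invariant manifolds.** Given $\xi_0$ in our compact region, consider

$$
U(\xi_n)=e(\xi_{n-1},\xi_n),\qquad V(\xi_n)=e(\xi_n,\xi_{n+1}),\qquad n\ge1.
$$

In the coordinates $(U,V)$ and the supremum norm, this is a fixed point equation for a contraction of $Q^{\mathbb N}$. Its solution is smooth in $(\xi_0,\vartheta)$, with bounded derivatives. The distances $\delta_n$ from $\xi_n$ to $P$ satisfy $\delta_n\le\frac12\max(\delta_{n-1},\delta_n,\delta_{n+1})$ for $n\ge2$. Taking upper limits gives $\xi_n\to P$.

Put $\tilde V(\xi_0)=V(\xi_0)-e(\xi_0,\xi_1)$. By (10), the curves $\tilde V\in2\pi\mathbb Z$ are arcs of $W^s(P)$. The same argument for $n\le-1$ gives $\tilde U=U+\text{flat}$ such that the curves $\tilde U\in2\pi\mathbb Z$ are arcs of $W^u(P)$. Formulas (9) hold for $\tilde U$ and $\tilde V$.

**Step 4: a tangency.** Fix $x>0$ with $2\pi x/(1+x)<l$. Put $\psi=\arg\xi$ and $\varphi=\vartheta+2\pi j$. For $|\psi|\le1$, the unstable arc $\tilde U=2\pi j$ is

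$$
\Omega_+\log|\xi|=\varphi-u_0-\psi+\text{flat}.
$$

Let $j$ range over a fixed large number of consecutive integers for which $|\xi|=x+O(\varepsilon)$. Along these arcs, (9) gives $\tilde V=\Psi(\psi,\varphi)-\vartheta+\text{flat}$, where, with derivatives,

$$
\frac{\partial_\psi\Psi}{\Omega_-}=\frac{x\sin\psi}{|1+xe^{i\psi}|^2}+O(\varepsilon),\qquad
\partial_\varphi\Psi=-\operatorname{Re}\frac{xe^{i\psi}}{1+xe^{i\psi}}+O(\varepsilon).
$$

So on each arc $\tilde V$ has a nondegenerate critical point at $\psi=O(\varepsilon)$. The critical values $m_j(\vartheta)$ satisfy

$$
m_j'=-1-\frac x{1+x}+O(\varepsilon),\qquad m_{j+1}-m_j=-\frac{2\pi x}{1+x}+O(\varepsilon).
$$

The range of each $m_j$ is an open interval of length greater than $l$. Consecutive ranges overlap, and boundedly many of them cover an interval longer than $2\pi$. Hence $m_j(\vartheta)\in2\pi\mathbb Z$ for some $j$ and $\vartheta$.

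At this parameter $W^u(P)$ and $W^s(P)$ have a quadratic tangency. It unfolds with nonzero speed because $m_j'\ne0$. Apply (T1) to the return map if $\mathcal J\le1/2$, and to its inverse if $\mathcal J\ge2$. ∎

## 6. Proof of Theorem 3

**Rescaling.** Let $|t|\le C/\varepsilon$, and consider outer points with $w:=w_+\asymp A/\varepsilon$. For them $r_+=e^{-(1+o(1))\pi/(4\varepsilon)}$, so $d/r_+$ is flat by Lemma 5. Freeze the coefficients of (7) at $\sigma_0$, as in §5. Then (6) and (7) give

$$
\theta'=\theta+\beta-\Lambda\log w+\text{flat},\qquad
w'=e^{k+\text{flat}}\,w^\gamma+S(\theta'),
$$

where $\beta$ is a constant, $\gamma=\kappa_-/\kappa_+$, and $k=k_--\gamma k_+=O(\varepsilon)$.

Choose $w_*=(1+O(\varepsilon))\Lambda A/K$ with $\beta-\Lambda\log w_*\in2\pi\mathbb Z$. Put

$$
w=w_*+Ay,\qquad B_\varepsilon=e^kw_*^{\gamma-1},\qquad\tau=t-(1-B_\varepsilon)\frac{w_*}A.
$$

The number $B_\varepsilon$ is bounded, because $\gamma-1=O(\varepsilon)$ and $\log w_*=O(1/\varepsilon)$. So bounded $\tau$ corresponds to $t=O(1/\varepsilon)$. Shift $\theta$ by $\theta_*$, expand in $Ay/w_*=O(\varepsilon)$, and use (8). We obtain, with all derivatives,

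$$
\theta'=\theta-Ky+O(\varepsilon),\qquad y'=B_\varepsilon y+\tau+\cos\theta'+o(1).
$$

**The limit of $B_\varepsilon$.** By (3), up to $O(\varepsilon^2)$, the equilibria have $z=\pm1-\varepsilon c_4/2$, and

$$
\kappa_\pm=\frac{2\pm2\varepsilon c_4}{a\mp(\sigma+\varepsilon c_2+a\varepsilon c_4/2)}.
$$

By (4) and (S2), $\sigma_0=-\varepsilon\sigma_1+O(\varepsilon^2)$. Hence

$$
\frac{\gamma-1}\varepsilon\to-3c_4+\frac2a(\sigma_1-c_2)
=\frac{2(a+1)}{ab(3a+2)}\big[2(a+1)c_1-2bc_2+ac_3-3abc_4\big].
$$

Since $\varepsilon\log w_*\to-\pi/(2a)$, we get $B_\varepsilon\to B$, with $B$ as in (2).

**The conservative case.** Here $\gamma=1$ and $t\to0$. So $B_\varepsilon=1+O(\varepsilon)$ and $\tau$ is bounded. The circle $y=0$ and its image $y=\tau+\cos\theta+o(1)$ bound a tube of orbits. The signed flux through the region of $\Sigma$ between them is therefore zero. As in (5), this forces $\tau\to0$.

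**A tangency for the limit map.** Let $0<B\le1$. Take a large integer $m$ and a number $\eta$ near $1$, and put $K=4\pi m/\eta$ and $h=1/K$. Let $s_0=1$, $s_1=1/2$, and $s_n=0$ for all other $n\in\mathbb Z$. For a bounded real sequence $(\theta_n)$ define

$$
y_n=\eta s_n+h(\theta_n-\theta_{n+1}).
$$

Then $\theta_{n+1}\equiv\theta_n-Ky_n\pmod{2\pi}$. So $(\theta_n,y_n)$ is an orbit of $F_{K,B,\tau}$ exactly when all the quantities

$$
G_n=\tau+\cos\theta_n-\eta(s_n-Bs_{n-1})-h\big[(1+B)\theta_n-\theta_{n+1}-B\theta_{n-1}\big]
$$

vanish.

For $n\ne0$ we have $|s_n-Bs_{n-1}|\le1/2$. At $(\theta_0,\tau,\eta,h)=(0,0,1,0)$, the equations $G_n=0$ with $n\neq0$ thus have the uniformly simple roots $\theta_n=\arccos(s_n-Bs_{n-1})$. The implicit function theorem in $\ell^\infty$ continues these roots smoothly in $(\theta_0,\tau,\eta,h)$.

Let $\bar\theta=\arccos(-\tau)$. For $|n|\ge3$ the equations give $|\theta_n-\bar\theta|\le Ch\max_\pm|\theta_{n\pm1}-\bar\theta|$, so both tails converge to $\bar\theta$. The point $P=(\bar\theta,0)$ is a fixed saddle, with determinant $B$ and trace $1+B+K\sqrt{1-\tau^2}$.

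The equations with $n>0$ show that $(\theta_0,y_0)\in W^s(P)$. Those with $n<0$ show that $(\theta_0,By_{-1}+\tau+\cos\theta_0)\in W^u(P)$. These arcs are graphs over $\theta_0$, and their difference is

$$
G_0=\tau+\cos\theta_0-\eta+O(h)\quad\text{in }C^\infty.
$$

For large $m$ there is therefore a quadratic tangency unfolded with nonzero speed by $\tau$, with $\eta=1$ fixed. There is also one unfolded by $\eta$, with $\tau=0$ fixed.

**Conclusion.** If $B<1$, the first tangency and its unfolding persist under $C^3$-small perturbations of the family. So they occur in the return map for every small $\mu$, at $t\sim(1-B)/(K\varepsilon)$. Now (T1) gives (a).

If $B=1$, apply (T2) to the second tangency. It gives a value of $K$ for which $F_{K,1,0}$ has a basic set of dimension greater than $2-\delta$. Basic sets of surface maps persist under small perturbations, and their dimension varies continuously [PT, Chapter 4]. Suspension adds one to the dimension. This gives (b). ∎

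## 7. Proof of Theorem 4

Suppose $d\ne0$. Let $(\phi_+,w_-)$ be the next outer crossing of $q_+=q_-+d$. Let $(\phi_-,w_+)$ be the previous outer crossing of $q_-=q_+-d$. By (6), primary loops at $p_+$ and at $p_-$ are respectively the zeros of

$$
H_+=S(\phi_+)+w_-,\qquad H_-=S(\phi_-)-w_+.
$$

By (7), for continuous lifts of the angles,

$$
w_\pm=(1+o(1))W_\pm(|d|),\qquad
\phi_+-\phi_-=(\Omega_++\Omega_-)\log\frac1{|d|}+O(1/\varepsilon). \tag{11}
$$

**(a)** By Lemmas 2 and 5, $\partial_\sigma\phi_\pm$ and $\partial_\sigma\log w_\pm$ are bounded by powers of $1/\varepsilon$. The quantities $w_\pm$ are exponentially small, and $S-S^0$ is flat. Hence $H_\pm=S^0+O(\varepsilon^2)$ in the $C^1$ norm in $\sigma$. By (4), each $H_\pm$ has exactly one zero, and it is simple.

Splitting with nonzero speed does not depend on the coordinates. So the analytic implicit function theorem, applied in the original coordinates, shows that $\nu_\pm$ is analytic.

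**(b)** Fix $0<\eta<1/2$ and put $\rho_2=e^{-(1+\eta)\pi/(4\varepsilon)}$ and $\rho_1=e^{-(1+2\eta)\pi/(4\varepsilon)}$. Then $W_\pm(\rho_2)=o(A)$, and (S1) gives $|d|\le\varepsilon\rho_1$. By (8), Proposition 4(i) applies with $m\ge c\eta/\mu$.

In the time of (1), each return takes at most $(1+2\eta+o(1))\pi/(2a\mu)$. By Abramov's formula, the entropy of the flow is at least $\log m$ divided by this bound. Let $\mu\to0$ and then $\eta\to0$.

**(c)** There is no primary loop when $d=0$, which proves necessity. Where $d\ne0$, we have $w_\pm=o(A)$ by (S1). So (8) gives

$$
H_\pm/A=t+\cos(\phi_\pm-\theta_*)+o(1).
$$

Since $|t|\le t_0<1$, the function $H_\pm$ has a zero each time $\phi_\pm-\theta_*$ crosses an interval $[j\pi,(j+1)\pi]$. Thus, on a parameter interval where $d\neq0$, the total number of loops is at least $|\Delta(\phi_+-\phi_-)|/\pi-4$, where $\Delta$ is the change between the endpoints.

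If $d\ne0$ for all small $\mu$ on the path, then (11) and (S1) give

$$
\phi_+-\phi_-\ge(1-o(1))\frac{\pi}{a\mu}.
$$

This proves the count.

Otherwise, both zeros and nonzeros of $d$ accumulate at $\mu=0$. Then components of $\{d\ne0\}$ have positive endpoints arbitrarily near $0$. At each such endpoint $\phi_+-\phi_-\to\infty$ by (11), so infinitely many loops accumulate there. ∎
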